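\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\title[A trace proof of sharp Neumann means]{A trace proof of the sharp Neumann mean inequalities on triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Laugesen and Siudeja conjectured, and Dai and Sun recently proved, that
among triangles only the equilateral one maximizes the harmonic mean of the
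first two positive Neumann eigenvalues for given perimeter, or their
geometric mean for given area. We give a shorter proof that can be checked
by hand. Bessel's inequality for four orthogonal trial functions reduces the
harmonic bound to a comparison of two cubic polynomials. The geometric bound
then follows from one Rayleigh quotient. The argument also improves the
known stability constants.
\end{abstract}
\maketitle

\section{Introduction}

The first two positive Neumann eigenvalues of a plane domain govern the
slowest vibrations of a free membrane of that shape. Let $T$ be a
nondegenerate triangle of area $A$ and perimeter $L$, and list the Neumann
eigenvalues of $-\Delta$ on $T$, with multiplicity, as
\[
 0=\mu_1<\mu_2\leq\mu_3\leq\cdots.
\]
We study the means $H(\mu_2,\mu_3)=2\mu_2\mu_3/(\mu_2+\mu_3)$ and
$G(\mu_2,\mu_3)=\sqrt{\mu_2\mu_3}$.

By the work of Szeg\H{o} and Weinberger \cite{Szego1954,Weinberger1956},
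no plane domain has larger $\mu_2A$ than the disk. Laugesen and Siudeja
showed that, among triangles, $\mu_2L^2$ and $H(\mu_2,\mu_3)A$ are largest
in the equilateral case \cite[Theorems~3.1 and~3.4]{LS2009}. They
conjectured the two stronger bounds below
\cite[Conjectures~9.5 and~9.6]{LS2009}. Both were established by Dai and Sun
\cite[Theorem~1.1]{DS2026}, who also record an earlier announcement of the
second bound, based on unpublished computer-assisted work of Siudeja
\cite[pp.~405--406]{OW2009}. Our purpose is to give a simpler proof.

\begin{theorem}[Dai--Sun]\label{thm:main}
Every nondegenerate triangle satisfies
\[
 H(\mu_2,\mu_3)L^2\leq16\pi^2,\qquad
 G(\mu_2,\mu_3)A\leq\frac{4\pi^2}{3\sqrt3}.
\]
Each bound is attained by equilateral triangles and by no others.
\end{theorem}

Our estimates are quantitative. Following \cite{DS2026}, we measure the
asymmetry of a triangle with sides $\ell_j$ by
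$\mathcal A(T)=L^{-2}\sum_{i<j}(\ell_i-\ell_j)^2$.

\begin{corollary}\label{cor:stability}
Every nondegenerate triangle satisfies
\[
 1-\frac{H(\mu_2,\mu_3)L^2}{16\pi^2}\geq\frac{\mathcal A(T)}{700},\qquad
 1-\frac{27\mu_2\mu_3A^2}{16\pi^4}\geq\frac{\mathcal A(T)}{100}.
\]
\end{corollary}

The corresponding constants in \cite[Corollary~1.2]{DS2026} are $1/4800$
and $2/1251$.

The difficulty is that affine images of the equilateral modes miss both
bounds at second order in the deformation, so they must be corrected. Dai
and Sun do this by a Schur complement in a six-dimensional space. They expand
the resulting determinants in invariants of the dihedral group, prove a
separate angular monotonicity statement for each mean, and finish with
interval enclosures for polynomials of degree up to ten.

We work with traces instead. The sum $\mu_2^{-1}+\mu_3^{-1}$ is bounded below
by the energy of the solution of a single Neumann problem, and Bessel's
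inequality bounds that energy by a sum of four squares. Three of the squares
come from polynomials of degree at most two. The resulting estimate is
affine in the angular variable, so no angular monotonicity is needed. Since
$G^2$ is the product of the harmonic and arithmetic means, the second
inequality requires only one more Rayleigh quotient. Some arithmetic remains,
but it is confined to Table~\ref{tab:scalars} and one page of
Section~\ref{sec:harmonic}.

Several ideas are borrowed. From \cite{LS2009} we take affine
transplantation, the use of a linear and a quadratic function on thin
triangles (Section~7 there), and the multiplication of harmonic and
arithmetic bounds (Corollary~3.6 there). From \cite{DS2026} we take the plan
of correcting the equilateral modes by functions adapted to their symmetry,
the shape parameters, and the cutoff in the anisotropy. No result of
\cite{DS2026} is assumed.

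Section~\ref{sec:prelim} sets up the coordinates, the trace principle and a
perimeter bound. Thin triangles are handled in Section~\ref{sec:thin}.
Section~\ref{sec:trial} introduces the trial functions, and
Sections~\ref{sec:arithmetic} and~\ref{sec:harmonic} estimate the two traces.
The proof is completed in Section~\ref{sec:completion}, and the basic
integrals are evaluated in Appendix~\ref{app:integrals}.

\section{Variational comparison and normalized geometry}\label{sec:prelim}

Let $\omega=e^{2\pi i/3}$, and let $D\subset\mathbb C$ be the triangle with
vertices $1,\omega,\omega^2$. We write $\E$ for the average over $D$, and put
$\ip fg=\E f\bar g$ and $\|f\|^2=\ip ff$ for complex-valued functions. Set
\[
 c=\frac{3\sqrt3}{2\pi}=0.8269933\ldots,\qquad
 \partial=c\,\partial_z,\qquad \bar\partial=c\,\partial_{\bar z}.
\]
The first positive Neumann eigenvalue of $D$ is $4/c^2=16\pi^2/27$, and it is
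double \cite{McCartin2002}.

After a similarity, $T$ is the image of $D$ under
$Z=(z-\zeta\bar z)/\sqrt{1+|\zeta|^2}$ for some $|\zeta|<1$. Define
\[
 \tau=\frac{2\zeta}{1+|\zeta|^2}=\eta e^{i\theta},\qquad
 u=\eta^2,\qquad \xi=\eta\cos3\theta .
\]
Thus $|\xi|\leq\eta<1$ and $\re\tau^3=u\xi$. The edge vectors of $D$ are
$i\sqrt3\,\omega^j$, so
\begin{equation}\label{eq:geometry}
 \ell_j^2=3\bigl(1+\re(\tau\omega^j)\bigr),\qquad
 A=\tfrac{3\sqrt3}4\sqrt{1-u}.
\end{equation}
In particular, $T$ is equilateral exactly when $u=0$.

By the chain rule, $\partial_Z$ and $\partial_{\bar Z}$ equal
$\sqrt{1+|\zeta|^2}/(1-|\zeta|^2)$ times
$\partial_z+\bar\zeta\partial_{\bar z}$ and
$\partial_{\bar z}+\zeta\partial_z$, respectively. If $h\in H^1(D)$ is
transplanted to $T$, the average of its squared gradient is therefore
$(4/c^2)\,\mathcal E(h)$, where
\begin{equation}\label{eq:form}
 \mathcal E(h)=\frac{Q(h)}{1-u},\qquad
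 Q(h)=\tfrac12\|\partial h\|^2+\tfrac12\|\bar\partial h\|^2
      +\re\bigl(\tau\ip{\partial h}{\bar\partial h}\bigr).
\end{equation}
We use the same letters for the associated Hermitian forms, and write $Q_0$
for $Q$ at $\tau=0$. The eigenvalues of $\mathcal E$ are $\nu_n=c^2\mu_n/4$.
Put
\[
 X=(1-u)\,\frac{\nu_2+\nu_3}2,\qquad
 Y=\frac12\Bigl(\frac1{\nu_2}+\frac1{\nu_3}\Bigr).
\]
The theorem asserts that the following two ratios are at most one:
\begin{equation}\label{eq:ratios}
 \frac{H(\mu_2,\mu_3)L^2}{16\pi^2}=\frac{L^2}{27\,Y},\qquad
 \frac{27\mu_2\mu_3A^2}{16\pi^4}=(1-u)\nu_2\nu_3=\frac XY .
\end{equation}

The next lemma is a complex form of the classical variational principles for
eigenvalue sums; compare \cite{Fan1949} and \cite[pp.~98--99]{Bandle1980}.

\begin{lemma}[Trace principle]\label{lem:trace}
Let $f\in H^1(D)$ be nonzero, with $\E f=\E f^2=0$. Then
$X\|f\|^2\leq Q(f)$. If $h_1,\dots,h_m\in H^1(D)$ are nonconstant and
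pairwise $Q$-orthogonal, then
\[
 Y\|f\|^2\geq(1-u)\sum_{k=1}^m\frac{|\ip f{h_k}|^2}{Q(h_k)} .
\]
\end{lemma}
\begin{proof}
Expand $f=\sum_{n\geq2}a_ne_n$ in real orthonormal eigenfunctions of
$\mathcal E$. Since $\E f^2=0$, the functions $\re f$ and $\im f$ are
orthogonal, and each has squared norm $\|f\|^2/2$. Hence
$|a_n|^2\leq\|f\|^2/2$ for every $n$, while $\sum|a_n|^2=\|f\|^2$. It follows
that
\[
 \mathcal E(f)=\sum\nu_n|a_n|^2\geq\frac{\nu_2+\nu_3}2\|f\|^2,\qquad
 \sum\frac{|a_n|^2}{\nu_n}\leq Y\|f\|^2 .
\]
The first inequality is the bound for $X$. The left side of the second is
$\mathcal E(F)$, where $F=\sum a_ne_n/\nu_n$ satisfies
$\mathcal E(F,h)=\ip fh$ for all $h\in H^1(D)$. Now apply Bessel's inequality
to $F$ in the form $\mathcal E$.
\end{proof}

\begin{lemma}[Perimeter bound]\label{lem:perimeter}
If $u\geq3/4$, then $L^2/27<0.9201$. If $u\leq3/4$, then
\[
 \frac{L^2}{27}\leq1-u\Theta,\qquad\text{where}\quad
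 \Theta=\frac18+\frac u{50}-\xi\Bigl(\frac1{32}+\frac u{60}\Bigr)>0.
\]
\end{lemma}
\begin{proof}
For $x>-1$, Taylor's theorem gives
\[
 \sqrt{1+x}\leq1+\tfrac12x-\tfrac18x^2+\tfrac1{16}x^3
 -\tfrac5{128}x^4+\tfrac7{256}x^5 .
\]
The first five power sums of the three numbers $\re(\tau\omega^j)$ are
$0$, $\frac32u$, $\frac34u\xi$, $\frac98u^2$, $\frac{15}{16}u^2\xi$. By
\eqref{eq:geometry},
\[
 \frac{L^2}{27}\leq(1-\delta)^2,\qquad
 \delta=\frac u{16}\Bigl(1-\frac\xi4+\frac{15}{64}u-\frac{35}{256}u\xi\Bigr).
\]
For fixed $\eta$, the quantity $\delta$ is smallest at $\xi=\eta$. This
smallest value increases with $\eta\in[0,1]$ and exceeds $0.0408$ at
$u=3/4$, which proves the first claim. If $u\leq3/4$, then
$0\leq\delta\leq0.093u$, and
\[
 2\delta-u\Theta
 =u^2\Bigl[\frac{15}{512}-\frac1{50}
   -\xi\Bigl(\frac{35}{2048}-\frac1{60}\Bigr)\Bigr]
 \geq0.0088u^2\geq\delta^2 .\qedhere
\]
\end{proof}

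We say that $f$ has \emph{type} $m\in\mathbb Z/3\mathbb Z$ if
$f(\omega z)=\omega^mf(z)$. Functions of different types are orthogonal, so
$\E f=0$ unless $m=0$. Types add under multiplication and change sign under
conjugation; $\partial$ lowers the type by one and $\bar\partial$ raises it.
The only nontrivial polynomial moments we need are
\begin{equation}\label{eq:moments}
 \E|z|^2=\tfrac14,\qquad \E z^3=\E|z|^4=\tfrac1{10},\qquad
 \E z^4\bar z=\tfrac2{35}.
\end{equation}

\section{Longitudinal trial functions}\label{sec:thin}

On a thin triangle we use the linear and quadratic pair of
\cite[Section~7]{LS2009}, aligned with the principal axis.

\begin{lemma}\label{lem:thin}
If $u\geq3/4$, then $Y>0.9208$. If $u\geq9/16$, then
$(1-u)\nu_2\nu_3<0.99$.
\end{lemma}
\begin{proof}
Choose $\phi$ with $\tau e^{-2i\phi}=-\eta$, and let
$s=\sqrt8\,\re(e^{-i\phi}z)$. From \eqref{eq:moments} and \eqref{eq:form},
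\[
 \E s=0,\quad \E s^2=1,\quad (\E s^3)^2\leq\tfrac8{25},\quad
 \E s^4=\tfrac{12}5,\qquad
 \mathcal E(p(s))=\frac{2c^2}{1+\eta}\,\E\,p'(s)^2
\]
for every real polynomial $p$. The mean-zero pair $s$, $(s^2-1)/2$ thus has
energy matrix $2c^2(1+\eta)^{-1}I$. Its mass matrix $M$ has
$\tr M=1+\frac7{20}$ and $\det M\geq\frac7{20}-\frac2{25}=\frac{27}{100}$. By
the min--max principle, the two Ritz values bound $\nu_2$ and $\nu_3$ from
above. Hence
\[
 Y\geq\frac{27(1+\eta)}{80c^2}=\frac{\pi^2}{20}(1+\eta),\qquad
 (1-u)\nu_2\nu_3\leq\frac{400c^4}{27}\cdot\frac{1-\eta}{1+\eta}
 <6.93\,\frac{1-\eta}{1+\eta}.
\]
Insert $\eta\geq\sqrt3/2$ in the first bound and $\eta\geq3/4$ in the second.
\end{proof}

\section{The symmetric trial functions}\label{sec:trial}

\subsection*{The equilateral mode}
Let $E_j=\exp\bigl(\frac{2i}c\im(\bar\omega^jz)\bigr)$ for $j=0,1,2$. Then
$\partial E_j=\bar\omega^jE_j$ and $\bar\partial E_j=-\omega^jE_j$. The
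functions
\[
 \varphi=\sum_j\omega^jE_j,\qquad
 \psi=\bar\partial\varphi=-\sum_j\omega^{2j}E_j
\]
have types $1$ and $2$, and they satisfy $\partial\psi=-\varphi$ and
$\bar\partial\psi=\partial\varphi=\sum_jE_j$.
Appendix~\ref{app:integrals} checks that $\varphi$ is a Neumann
eigenfunction of $D$, that is,
\begin{equation}\label{eq:weak}
 Q_0(\varphi,h)=\ip\varphi h,\qquad Q_0(\bar\varphi,h)=\ip{\bar\varphi}h
 \qquad(h\in H^1(D)).
\end{equation}
It also evaluates the integrals
\begin{equation}\label{eq:integrals}
\begin{gathered}
 \|\varphi\|^2=3,\qquad \|\partial\varphi\|^2=3+2c,\qquad \|\psi\|^2=3-2c,\\
 \E\,\partial\varphi=3c^2,\qquad \E(\partial\varphi)^2=\tfrac{27}4c^2,\qquad
 \ip\psi{\bar\varphi}=\tfrac94c^2,\\
 \ip\varphi z=\alpha,\qquad
 \ip\varphi{\bar z^2}=c\ip\psi{\bar z}=\beta,\qquad \ip\psi{z^2}=\gamma,
\end{gathered}
\end{equation}
where $\alpha,\beta,\gamma$ are given in Table~\ref{tab:scalars}. Put
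\[
 w=\psi-\tfrac34c^2\bar\varphi,\qquad \chi=|z|^2-\tfrac14 .
\]
These have types $2$ and $0$, and $\ip w{\bar\varphi}=\E\chi=0$.

\subsection*{Removing the quadratic part}
Subtracting from $\partial\varphi$, $\varphi$, $\psi$ and $z^2$ their
orthogonal projections onto the span of $1,z,\bar z$ leaves
\[
 r_0=\partial\varphi-3c^2,\qquad r_1=\varphi-6c^3z,\qquad
 r_2=\psi-\frac{4\beta}c\bar z,\qquad q=z^2-\tfrac25\bar z .
\]
The function $r_m$ has type $m$, and $q$ has type $2$. These remainders occur
as derivatives of the following functions $\rho_m$, again of type $m$:
\begin{align*}
 \rho_1&=\varphi-3cz-\frac{2\beta}{c^2}\bar z^2,
   &(\partial\rho_1,\bar\partial\rho_1)&=(r_0,r_2),\\
 \rho_2&=\psi-3c\bar z+3c^2z^2,
   &(\partial\rho_2,\bar\partial\rho_2)&=(-r_1,r_0),\\
 \rho_0&=\frac1{3c}\Bigl(z^3+\bar z^3-\frac65|z|^2\Bigr),
   &(\partial\rho_0,\bar\partial\rho_0)&=(q,\bar q).
\end{align*}
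Consequently each $\rho_m$ is $Q$-orthogonal to all polynomials of degree at
most two, \emph{whatever the value of $\tau$}. Define
\begin{equation}\label{eq:kappa}
 \kappa=3-\frac{2\alpha^2}{c^2}-\frac{2\beta^2}{c^2}.
\end{equation}
Then $Q_0(\rho_1)=\ip\varphi{\rho_1}=\kappa$.

Table~\ref{tab:scalars} lists the remaining inner products. Each follows by
linearity from \eqref{eq:moments} and \eqref{eq:integrals}. A decimal that
represents a computed quantity is accurate to within one unit in its last
place.

\begin{table}[ht]
\centering
\caption{The scalar quantities, with $c=3\sqrt3/(2\pi)$.}\label{tab:scalars}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{llr@{\qquad}llr}
\toprule
$\alpha$&$\frac32c^3$&$0.848393$&
 $\kappa$&\eqref{eq:kappa}&$0.408214$\\
$\beta$&$\frac32c^3(3c-2)$&$0.408060$&
 $\|w\|^2$&$3-2c-\frac{27}{16}c^4$&$0.556696$\\
$\gamma$&$\frac32c^2(3c^2-2)$&$0.053093$&
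 $\ip w{\bar z}$&$\beta/c-\frac34c^2\alpha$&$0.058253$\\
$\|r_0\|^2$&$3+2c-9c^4$&$0.444292$&
 $\ip w{z^2}$&$\gamma-\frac34c^2\beta$&$-0.156217$\\
$\|r_1\|^2$&$3-9c^6$&$0.120914$&
 $\ip w{\rho_2}$&$\|w\|^2-3c\ip w{\bar z}+3c^2\ip w{z^2}$&$0.091654$\\
$\ip{r_2}q$&$\gamma-2\beta/(5c)$&$-0.144277$&
 $\ip{\bar\varphi}{\rho_2}$&$\frac94c^2-3c\alpha+3c^2\beta$&$0.271208$\\
$\ip{r_1}{\bar q}$&$\beta-\frac25\alpha$&$0.068703$&
 $\ip\chi{\rho_0}$&$9/(1400c)$&$0.007773$\\
$\|q\|^2$&$3/50$&$0.060000$&
 $\|\chi\|^2$&$3/80$&$0.037500$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{An orthogonal system}
Our four trial functions are
\[
 h_1=z-\tau\bar z,\qquad h_2=\bar z^2,\qquad
 h_3=|z|^2-\re(\tau\bar z^2),\qquad
 h_4=\rho_1-\tfrac45\tau\rho_2+\bar\tau\rho_0 .
\]

\begin{lemma}\label{lem:system}
These functions are pairwise $Q$-orthogonal, and
\begin{gather*}
 Q(h_1)=\frac{c^2}2(1-u),\qquad Q(h_2)=\frac{c^2}2,\qquad
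 Q(h_3)=\frac{c^2}4(1-u),\\
 Q(h_4)=\kappa-0.258845\,u+0.054962\,u\xi .
\end{gather*}
\end{lemma}
\begin{proof}
We have seen that $h_4$ is $Q$-orthogonal to the other three. The derivatives
of $h_1$ are constant, while those of $h_2$ and $h_3$ have mean zero. Also
$\partial h_3=c(\bar z-\bar\tau z)$ and $\bar\partial h_3=c(z-\tau\bar z)$, so
\[
 Q(h_3,h_2)=\tfrac12\ip{\bar\partial h_3+\tau\partial h_3}{2c\bar z}
 =c^2(1-u)\,\E z^2=0 .
\]
The first three energies follow from \eqref{eq:form} and $\E|z|^2=1/4$. For
the last, we have
\[
 \partial h_4=r_0+\tfrac45\tau r_1+\bar\tau q,\qquad
 \bar\partial h_4=r_2-\tfrac45\tau r_0+\bar\tau\bar q .
\]
Only terms of equal type interact, and so
\[
 Q(h_4)=\kappa+u\Bigl[\tfrac8{25}\bigl(\|r_0\|^2+\|r_1\|^2\bigr)
 -\tfrac45\|r_0\|^2+\|q\|^2+\ip{r_2}q\Bigr]
 +\tfrac45\ip{r_1}{\bar q}\,u\xi .\qedhere
\]
\end{proof}

\section{The arithmetic mean}\label{sec:arithmetic}

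By \eqref{eq:ratios}, the geometric-mean inequality says that $X\leq Y$. One
correction of $\varphi$ gives a sufficient upper bound for $X$.

\begin{proposition}\label{prop:arithmetic}
If $u\leq9/16$, then $X\leq1-0.169u$.
\end{proposition}
\begin{proof}
Let $g=\varphi-\frac25\tau w$. By types, $\E g=0$ and
$\E g^2=-\frac45\tau\ip w{\bar\varphi}=0$. From \eqref{eq:weak} and
\eqref{eq:integrals},
\[
 Q_0(w)-\|w\|^2=Q_0(\psi)-\|\psi\|^2=3c,\qquad
 \ip{\partial\varphi}{\bar\partial w}=3+2c-\tfrac{81}{16}c^4 .
\]
The only type common to $\partial g$ and $\bar\partial g$ is $0$. Therefore
\[
 Q(g)-\|g\|^2=\tfrac4{25}u\cdot3c
 -\tfrac25u\bigl(3+2c-\tfrac{81}{16}c^4\bigr)\leq-0.517u .
\]
Since $\|g\|^2=3+\frac4{25}u\|w\|^2<3.051$, Lemma~\ref{lem:trace} gives the
result.
\end{proof}

\section{The harmonic mean}\label{sec:harmonic}

\begin{proposition}\label{prop:harmonic}
If $u\leq3/4$, then $Y\geq1-u\Theta+u/300$.
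\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:trace} to $h_1,\dots,h_4$ and
\[
 f=\varphi-\tfrac25\tau w-\sqrt3\,\bar\tau\chi
   -\tfrac3{160}\bar\tau^2\bar\varphi .
\]
Clearly $\E f=0$. The last term is chosen so that
$\E f^2=\bar\tau^2\bigl(3\|\chi\|^2-\frac3{80}\|\varphi\|^2\bigr)=0$. The four
terms of $f$ are orthogonal, so
\begin{equation}\label{eq:mass}
 \|f\|^2=3+\bigl(\tfrac4{25}\|w\|^2+\tfrac9{80}\bigr)u
 +3\bigl(\tfrac3{160}\bigr)^2u^2\leq3+0.2024u .
\end{equation}

\emph{The four squares.} Matching types gives $\ip f{h_2}=\beta$ and
\begin{align*}
 \ip f{h_1}&=\alpha+\tfrac25\ip w{\bar z}u+\tfrac3{160}\alpha\bar\tau^3\\
  &=\alpha+0.023301\,u+0.015907\,\bar\tau^3,\\[2pt]
 \ip f{h_3}&=-\bigl(\tfrac12\beta+\sqrt3\|\chi\|^2-\tfrac3{320}\beta u\bigr)
   \bar\tau+\tfrac15\ip w{z^2}\tau^2\\
  &=-(0.268982-0.003826\,u)\bar\tau-0.031243\,\tau^2,\\[2pt]
 \ip f{h_4}&=\kappa+\bigl(\tfrac8{25}\ip w{\rho_2}
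   -\sqrt3\ip\chi{\rho_0}\bigr)u
   +\tfrac3{200}\ip{\bar\varphi}{\rho_2}\bar\tau^3\\
  &=\kappa+0.015865\,u+0.004068\,\bar\tau^3 .
\end{align*}
Let $S_k=(1-u)|\ip f{h_k}|^2/Q(h_k)$. For $S_1$ use
$|\alpha+b|^2\geq\alpha^2+2\alpha\re b$. In $S_3$ discard the positive term
in $u^3$. For $S_4$ use $|a|^2/d\geq2t\re a-t^2d$, valid for $d>0$, with
$t=1+u$. By Lemma~\ref{lem:system},
\begin{align*}
 S_1&\geq2\alpha^2/c^2+u\,(0.11562+0.07893\,\xi),\\
 S_2&=2\beta^2/c^2-0.48694\,u,\\
 S_3&\geq u\bigl[0.42316-0.00633\,u+\xi\,(0.09830-0.00140\,u)\bigr],\\
 S_4&\geq(1-u^2)\bigl[\kappa-0.11764\,u+0.25885\,u^2
      -u\xi\,(0.04683+0.05496\,u)\bigr].
\end{align*}

\emph{Comparison with the perimeter.} By \eqref{eq:kappa}, the constant terms
on the right add up to exactly $3$. Summing the four lines and subtracting
the target, we obtain
\begin{equation}\label{eq:final}
 \sum_{k=1}^4S_k-(1-u\Theta)(3+0.2024u)
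 \geq u\bigl[P(u)+\xi B(u)-0.001\bigr],
\end{equation}
where
\begin{align*}
 P(u)&=0.1068-0.0704u+0.1217u^2-0.2588u^3,\\
 B(u)&=0.0367-0.1127u+0.0435u^2+0.0550u^3 .
\end{align*}
Each of these eight coefficients is within $10^{-4}$ of its exact value, and
the term $0.001$ absorbs the rounding.

We have $P(3/4)>0.013$, and the quadratic $P'$ has maximum less than $-0.05$.
The polynomial $B$ is convex on $[0,3/4]$, with $B(0)=0.0367$,
$-0.001<B(3/4)<0$ and $0<B'(3/4)<0.05$. It lies below its chord and above its
tangent at $3/4$. Hence, on $[0,3/4]$,
\[
 P(u)>0.013+0.05\bigl(\tfrac34-u\bigr),\qquad
 |B(u)|<0.001+0.05\bigl(\tfrac34-u\bigr).
\]
Since $|\xi|<1$, the right side of \eqref{eq:final} is at least $0.011u$.
Lemma~\ref{lem:trace} and \eqref{eq:mass} now give
\[
 Y\geq1-u\Theta+\frac{0.011u}{3+0.2024u}\geq1-u\Theta+\frac u{300}.\qedhere
\]
\end{proof}

\section{Completion of the proof}\label{sec:completion}

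\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the ratios in \eqref{eq:ratios} satisfy
\begin{equation}\label{eq:deficits}
 \frac{L^2}{27\,Y}\leq1-\frac u{1400},\qquad \frac XY\leq1-\frac u{200}.
\end{equation}
If $u\geq3/4$, Lemmas~\ref{lem:perimeter} and~\ref{lem:thin} bound the first
ratio by $0.9201/0.9208<1-1/1400$. If $u\leq3/4$, Lemma~\ref{lem:perimeter}
and Proposition~\ref{prop:harmonic} bound it by $(1+u/300)^{-1}\leq1-u/301$.

If $u\geq9/16$, the second ratio is less than $0.99$ by
Lemma~\ref{lem:thin}. If $u\leq9/16$, then $|\xi|\leq3/4$ and $\Theta<0.167$,
so Propositions~\ref{prop:arithmetic} and~\ref{prop:harmonic} give
\[
 \frac XY\leq\frac{1-0.169u}{1-0.164u}\leq1-\frac u{200}.
\]
This proves \eqref{eq:deficits}. Both inequalities of the theorem are
therefore strict when $u>0$. When $u=0$ we have $T=D$, $\nu_2=\nu_3=1$ and
$L^2=27$, so both are equalities.
\end{proof}

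\begin{proof}[Proof of Corollary~\ref{cor:stability}]
By \eqref{eq:deficits} it suffices to show that $u\geq2\mathcal A(T)$, for
which we argue as in \cite[Section~5]{DS2026}. The triangle inequality gives
$\ell_i+\ell_j\geq L/2$ and $L^2\geq2\sum\ell_j^2=18$. Then
\eqref{eq:geometry} yields
\[
 \tfrac{81}2u=\sum_{i<j}(\ell_i^2-\ell_j^2)^2
 \geq\tfrac14L^4\mathcal A(T)\geq81\,\mathcal A(T).\qedhere
\]
\end{proof}

\appendix
\section{Elementary scalar integration}\label{app:integrals}

\subsection*{Polynomial moments}
In barycentric coordinates, $z=\sum\lambda_j\omega^j$ and
$\E\lambda_0^i\lambda_1^j\lambda_2^k=2\,i!\,j!\,k!/(i+j+k+2)!$. It follows
that $\E z^m\bar z^n$ is $2\,m!\,n!/(m+n+2)!$ times the coefficient of
$s^mt^n$ in
\[
 \prod_j(1-s\omega^j-t\bar\omega^j)^{-1}=(1-3st-s^3-t^3)^{-1}.
\]
This gives \eqref{eq:moments}.

\subsection*{The boundary condition and the norms}
Write $z=x+iy$. Then $E_2\bar E_1=\bar\omega e^{2\pi i\lambda_0}$, where
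$\lambda_0=(1+2x)/3$. The derivative
$(\partial+\bar\partial)\varphi=(1-\omega)(E_2-\bar\omega E_1)$ therefore
vanishes on the side $x=-1/2$. By rotation, $\varphi$ satisfies the Neumann
condition on all three sides. Together with
$\partial\bar\partial\varphi=-\varphi$, this proves \eqref{eq:weak}.

The coordinate $\lambda_0$ has density $2(1-\lambda_0)$, so
$\E E_{j+1}\bar E_j=i\bar\omega/\pi$ for all $j$ modulo $3$. Thus
\[
 \Bigl\|\sum_j\omega^{mj}E_j\Bigr\|^2=3+\frac6\pi\re(i\omega^{m-1}),
\]
which is the first line of \eqref{eq:integrals}.

\subsection*{Moments of the waves}
The variable $t=2|y|/\sqrt3$ has density $2(1-t)$ on $[0,1]$, and
$E_0=e^{\pm iat}$ with $a=2\pi/3=\sqrt3/c$. On the chord
$-\frac12\leq x\leq1-\frac32t$, both $x$ and $x^2-y^2$ have average
$(1-3t)/4$. Integration by parts gives $\E E_0=c^2$, $\E E_0^2=c^2/4$, and
\begin{align*}
 I_1&=\int_0^1(1-t)(1-3t)\cos at\dd t=c^2-c^3,\\
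 I_2&=\sqrt3\int_0^1t(1-t)\sin at\dd t=c^3-\tfrac12c^2,\\
 I_3&=\sqrt3\int_0^1t(1-t)(1-3t)\sin at\dd t=c^2+c^3-3c^4 .
\end{align*}
Since $E_0E_1E_2=1$, rotation invariance yields
\[
 \E\,\partial\varphi=3\E E_0,\qquad
 \E(\partial\varphi)^2=3\E E_0^2+6\E\bar E_0,\qquad
 \ip\psi{\bar\varphi}=3\E\bar E_0-3\E E_0^2,
\]
which is the second line of \eqref{eq:integrals}. Similarly,
\[
 \ip\psi{\bar z}=-3\E E_0z=-3\bigl(\tfrac12I_1-I_2\bigr)=\frac\beta c,\qquad
 \ip\psi{z^2}=-3\E E_0\bar z^2=-\tfrac32(I_1+I_3)=\gamma .
\]
Finally, \eqref{eq:weak} with $h=z$ and $h=\bar z^2$ gives
$\ip\varphi z=\frac c2\E\,\partial\varphi=\alpha$ and
$\ip\varphi{\bar z^2}=c\ip\psi{\bar z}=\beta$.

\end{document}
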